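# A short proof of Howe duality for symplectic spinor valued forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krýsl decomposed the exterior forms with values in the Segal–Shale–Weil representation under $Mp(2l,\mathbb R)\times\mathfrak{osp}(1|2)$. He also showed that $\mathfrak{osp}(1|2)$ and two parity projections generate the commutant of the metaplectic group. We give an elementary proof of both results for all $l\ge1$, including the highest weights and the statement for minimal globalizations. It uses no tensor product decomposition theorem, no invariant theory and no complete reducibility theorem. The main step finds all joint singular vectors by counting four monomials.

## 1. Introduction

### The theorem

Let $(V,\omega)$ be a real symplectic space of dimension $2l\ge2$. Let $\tilde G=Mp(V,\omega)$, with maximal compact subgroup $K$, and let $\mathfrak g=\mathfrak{sp}(V_{\mathbb C})$. Write $S=S_+\oplus S_-$ for the Harish-Chandra module of the Segal–Shale–Weil representation, split into even and odd parts, and $\mathbf S$ for its minimal globalization. Put
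$$\Lambda=\textstyle\bigwedge^\bullet V_{\mathbb C}^*,\qquad W=\Lambda\otimes S,\qquad W^d=\Lambda^d\otimes S,\qquad \mathbf W=\Lambda\otimes\mathbf S .$$
Let $R_\pm$ be the projections given by the parity of the spinor factor.

Symplectic Clifford multiplication $v\otimes s\mapsto v\cdot s$ is equivariant and satisfies $[v\cdot\,,w\cdot\,]=-i\,\omega(v,w)$. For a symplectic basis $(e_a)$ with $\omega(e_a,e_{a+l})=1$ and dual basis $(\epsilon^a)$, set
$$F^+=\frac i2\sum_{a=1}^{2l}(\epsilon^a\wedge)\otimes (e_a\cdot),\qquad 
F^-=\frac12\sum_{a=1}^{l}\big(\iota_{e_a}\otimes (e_{a+l}\cdot)-\iota_{e_{a+l}}\otimes (e_a\cdot)\big).$$
These operators are built from invariant tensors. They are therefore equivariant and independent of the choice of real or complex symplectic basis.

In the standard coordinates $\varepsilon_1,\dots,\varepsilon_l$, define weights
$$\mu_j^+=(\underbrace{\tfrac12,\dots,\tfrac12}_{j},\underbrace{-\tfrac12,\dots,-\tfrac12}_{l-j})\quad(0\le j\le l),\qquad
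\mu_j^-=\begin{cases}\mu_j^+-\varepsilon_l,&j<l,\\ \mu_l^+-3\varepsilon_l,&j=l.\end{cases}$$
These $2l+2$ weights are distinct.

**Theorem (Krýsl).**

**(a)** The operators $F^\pm$, $H=2\{F^+,F^-\}$ and $E^\pm=\pm2\{F^\pm,F^\pm\}$ define a representation of $\mathfrak{osp}(1|2)$ on $W$ that commutes with $\mathfrak g$. Here $W$ is graded by the parity of the form degree.

**(b)** As a $\mathfrak g\times\mathfrak{osp}(1|2)$-module,
$$W\cong\bigoplus_{j=0}^l\,(M_j^+\oplus M_j^-)\otimes G^j .$$
Here $M_j^\pm$ is the irreducible $\mathfrak g$-module of highest weight $\mu_j^\pm$, and $G^j$ is an irreducible $\mathfrak{osp}(1|2)$-module of dimension $2(l-j)+1$, given explicitly in (7).

**(c)** The algebra $\operatorname{End}_{\mathfrak g}(W)$ is generated by $F^+,F^-,R_+,R_-$.

**(d)** The same statements hold for $\tilde G$ acting on $\mathbf W$, with continuous intertwining operators. The modules $M_j^\pm$ are replaced by their minimal globalizations, which are irreducible and pairwise inequivalent.

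This contains the main results of [K1], Theorems 17 and 20, where $M_j^\pm$ is called $\mathbb E_{jj}^\pm$. The factor $2$ in $H$ and the last entry $-\frac52$ of $\mu_l^-$ are misprinted in [K1] and correct in [K2]. With the opposite sign convention for Clifford multiplication, one replaces $F^-$ by $-F^-$.

### Earlier proofs

Krýsl proved the theorem for $l\ge3$ in [K1]. The journal version [K2] gives a shorter proof of (a)–(c) for $l\ge2$, and is the simplest earlier proof I know. Both versions first decompose $\Lambda$ into irreducible $\mathfrak g$-modules. They then apply the theorem of Britten, Hooper and Lemire [BHL], which decomposes the tensor product of $S_\pm$ with an arbitrary finite-dimensional irreducible module. Complete reducibility of $W$, irreducibility of its summands and their highest weights all come from that theorem.

A second route is the Howe duality of Merino and Salmasian [MS] for the pairs $(\mathbf{SpO}(2n|1),\mathbf{OSp}(2k|2l))$. The space $W$ corresponds to $n=1$, $k=0$. Their proof rests on a double commutant theorem in the Weyl–Clifford algebra and on complete reducibility for $\mathfrak{osp}(1|2n)$. Determining the highest weights is a further task, which Lávička and Merino [LM] carry out for $k=l=1$. Coulembier and De Bie [CD] prove a related duality for $\mathfrak{osp}(m|2l)\times\mathfrak{osp}(1|2)$ when $m-2l\notin-2\mathbb N$. Our case is $m=0$.

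### What is new

The contribution is the proof. We determine the joint singular vectors directly, before anything is known about the decomposition of $W$ or of $\Lambda$ (Proposition 2). One orthogonal complement argument then gives complete reducibility for both algebras at once. This removes the general theorems on which the earlier routes depend. Parts (a)–(c) use only the Fock model and linear algebra, and (d) follows formally from the universal property of the minimal globalization.

The individual devices are classical. Bounding singular vectors in a tensor product by one of their coefficients goes back to Kostant and to Parthasarathy, Ranga Rao and Varadarajan [PRV]. Coulembier [C] obtains related restrictions for tensor products with spinors. Contravariant forms go back to Shapovalov [Sh]. The recursion (6) also appears in [K2], and the cubic in (4) is the simplest case of Sergeev's super-Pfaffian [Se].

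## 2. Coordinates

We use the Fock model (see [F, Chapters 1 and 4]). In it $S=\mathbb C[x_1,\dots,x_l]$, and $S_\pm$ are the even and odd polynomials. The space $V_{\mathbb C}$ has a basis $p_1,\dots,p_l,q_1,\dots,q_l$ such that $p_a$ acts as $\partial_a=\partial/\partial x_a$ and $q_a$ acts as $x_a$. In particular $\omega(p_a,q_b)=i\delta_{ab}$. An element $T\in\mathfrak g$ acts on $S$ by the symmetrized quadratic expression $T''$ in these operators that satisfies $[T'',v\cdot\,]=(Tv)\cdot$.

Let $\xi_a,\eta_a$ be the basis dual to $p_a,q_a$. We use the same letters for exterior multiplication, and write $\bar\xi_a=\iota_{p_a}$ and $\bar\eta_a=\iota_{q_a}$. These $4l$ operators anticommute, except that
$$\{\bar\xi_a,\xi_a\}=\{\bar\eta_a,\eta_a\}=1 .$$
They commute with all $x_b$ and $\partial_b$.

Each $T\in\mathfrak g$ acts on $W$ as a sum $T'+T''$ of commuting operators, where $T'$ is its action on $\Lambda$. Explicitly, $\mathfrak g$ is spanned by
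$$\begin{aligned}
A_{ab}&=(\eta_a\bar\eta_b-\xi_b\bar\xi_a)-x_b\partial_a-\tfrac12\delta_{ab},\\
B_{ab}&=(\eta_a\bar\xi_b+\eta_b\bar\xi_a)-\partial_a\partial_b,\\
C_{ab}&=(\xi_a\bar\eta_b+\xi_b\bar\eta_a)+x_ax_b ,
\end{aligned}\tag{1}$$
with $T'$ shown in parentheses.

The $A_{aa}$ span a Cartan subalgebra, with dual basis $\varepsilon_a$. The vector $1$ has weight $(-\frac12,\dots,-\frac12)$. A factor $\eta_a$ adds $\varepsilon_a$ to the weight, and a factor $\xi_a$ or $x_a$ subtracts it. Thus all weight spaces of $W$ are finite-dimensional. The positive root vectors are the $A_{ab}$ with $a<b$ and all the $B_{ab}$. They span a subalgebra $\mathfrak n$, which is generated by the $A_{a,a+1}$ and $B_{ll}$.

In these coordinates $F^+=\frac i2X$ and $F^-=-\frac i2Y$, where
$$X=\sum_a(\xi_a\partial_a+\eta_ax_a),\qquad Y=\sum_a(\bar\xi_ax_a-\bar\eta_a\partial_a).$$
Let $N$ be the form degree operator. Then
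$$XY+YX=N-l, \tag{2}$$
$$Y^2=\sum_a\bar\xi_a\bar\eta_a. \tag{3}$$
Indeed, summands with different indices anticommute, and for a single index we have
$$\{\xi\partial,\bar\xi x\}=x\partial+\xi\bar\xi,\qquad
\{\eta x,\bar\eta\partial\}=x\partial+1-\eta\bar\eta,$$
$$\{\xi\partial,\bar\eta\partial\}=\{\eta x,\bar\xi x\}=0,\qquad
\{\bar\xi x,\bar\eta\partial\}=-\bar\xi\bar\eta .$$
By (3), $Y^2$ acts on the factor $\Lambda$ only.

**Proof of (a).** We have $H=\frac12(N-l)$, $E^+=-X^2$ and $E^-=Y^2$. Since $X$ and $Y$ have degrees $1$ and $-1$, equation (2) gives
$$[X^2,Y]=[X,N]=-X,\qquad [Y^2,X]=[Y,N]=Y,\qquad [X^2,Y^2]=-(N-l).$$
Hence $[E^\pm,F^\mp]=-F^\pm$ and $[E^+,E^-]=2H$. Counting degrees gives $[H,F^\pm]=\pm\frac12F^\pm$ and $[H,E^\pm]=\pm E^\pm$, and clearly $[E^\pm,F^\pm]=0$. Together with the definitions of $H$ and $E^\pm$, these are the relations of $\mathfrak{osp}(1|2)$. All five operators commute with $\mathfrak g$ because $F^\pm$ do. ∎

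## 3. Primitive vectors

Call $w\in W$ *primitive* if $\mathfrak nw=0$ and $Yw=0$.

**Lemma 1.** *Every nonzero subspace $U\subseteq W$ stable under $\mathfrak n$ and $Y$ contains a nonzero primitive vector.*

*Proof.* Since $Y$ is nilpotent, there is a nonzero $w\in U\cap\ker Y$. Give $x_a$ and $\xi_a$ the height $l+1-a$, and give $\eta_a$ the opposite height. The total heights of monomials are bounded below, and each positive root vector in (1) lowers height. So all sufficiently long products of positive root vectors kill $w$. Apply to $w$ a longest product, possibly empty, that does not kill it. ∎

Put $u_j=\eta_1\cdots\eta_j$, with $u_0=1$, and define
$$v_j^+=u_j\quad(0\le j\le l),\qquad v_j^-=x_lu_j\quad(0\le j<l),\qquad v_l^-=u_{l-1}\,(x_l^3\eta_l+3x_l\xi_l).\tag{4}$$
The vector $v_j^\pm$ lies in $\Lambda^j\otimes S_\pm$ and has weight $\mu_j^\pm$.

These vectors are primitive. The operators $A_{a,a+1}$, $B_{ll}$ and $Y$ kill them term by term, apart from two cancellations for $v_l^-$. Omitting the index $l$, these are
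$$(2\eta\bar\xi-\partial^2)(x^3\eta+3x\xi)=6x\eta-6x\eta,\qquad
(\bar\xi x-\bar\eta\partial)(x^3\eta+3x\xi)=3x^2-3x^2 .$$

**Proposition 2.** *The vectors $v_j^\pm$, $0\le j\le l$, form a basis of the space of primitive vectors.*

*Proof.* We may work in a single form degree $j$. Consider the larger space
$$Z_j=\{w\in W^j:\ \mathfrak nw=0,\ Y^2w=0\}.$$

*Step 1: $Z_j=0$ for $j>l$. For $j\le l$, an element of $Z_j$ is determined by its coefficient $f\in S$ at the exterior monomial $u_j$.*

Let $0\ne w\in Z_j$, and regard $w$ as a polynomial in $x$ with coefficients in $\Lambda^j$. Let $\varphi\ne0$ be its leading coefficient in the lexicographic order with $x_1>\dots>x_l$. The operators $x_b\partial_a$ for $a<b$ and all the $\partial_a\partial_b$ strictly lower monomials in this order. Hence $T'\varphi=0$ for all $T\in\mathfrak n$. Also $Y^2\varphi=0$, by (3).

The anticommutation rules give
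$$\sum_b\bar\eta_bB'_{ab}=\Big(1+\sum_b\bar\eta_b\eta_b\Big)\bar\xi_a+\eta_aY^2 .$$
The operator in parentheses multiplies each exterior monomial by a positive integer. Therefore $\bar\xi_a\varphi=0$ for all $a$, which means that $\varphi$ involves only the $\eta$'s.

Now $A'_{ab}\varphi=0$ reads $\eta_a\bar\eta_b\varphi=0$ for $a<b$. So every monomial of $\varphi$ that contains $\eta_b$ also contains all $\eta_a$ with $a<b$. It follows that $j\le l$ and that $\varphi$ is a nonzero multiple of $u_j$. In particular $f\neq0$, so the linear map $w\mapsto f$ is injective.

*Step 2: $\dim Z_0\le2$, and $\dim Z_j\le4$ for $1\le j\le l$.*

For $w\in Z_j$ and $T\in\mathfrak n$ we have $(T'')^rw=(-T')^rw$. Thus $(T'')^rf=0$ whenever $u_j$ occurs in no form in the image of $(T')^r$. We apply this to the simple root vectors.

- Let $T=A_{a,a+1}$. Each monomial produced by $T'$ either contains $\xi_{a+1}$, or contains $\eta_a$ but not $\eta_{a+1}$. So $r=1$ works if $a\ne j$. Since $(T')^2=-2\eta_a\bar\eta_{a+1}\xi_{a+1}\bar\xi_a$, the value $r=2$ always works.
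- Let $T=B_{ll}$, so that $T'=2\eta_l\bar\xi_l$. Then $r=1$ works if $l\ne j$. Since $(T')^2=0$, the value $r=2$ always works.

With $r_a=1+\delta_{aj}$, we obtain
$$\partial_a^{\,r_a}f=0\quad(a<l),\qquad \partial_l^{\,2r_l}f=0.\tag{5}$$
The solutions of (5) are spanned by
$$1,\ x_l\quad(j=0),\qquad 1,\ x_j,\ x_l,\ x_jx_l\quad(0<j<l),\qquad 1,\ x_l,\ x_l^2,\ x_l^3\quad(j=l).$$
Step 1 now gives the bounds.

*Step 3: the count.*

The primitive vectors of degree $j$ form the kernel of $Y|_{Z_j}$. For $1\le j\le l$, equation (2) gives
$$YXv_{j-1}^\pm=(j-1-l)\,v_{j-1}^\pm\ne0 .$$
So the two vectors $Xv_{j-1}^\pm$ lie in $Z_j$, and $Y|_{Z_j}$ has rank at least $2$. Its kernel therefore has dimension at most $2$. For $j=0$ this bound is already in Step 2. In every case the kernel contains the independent vectors $v_j^+$ and $v_j^-$. ∎

## 4. The decomposition and the commutant

### Proof of (b)

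**The $\mathfrak g$-modules.** Let $M_j^\pm$ be the $\mathfrak g$-submodule generated by $v_j^\pm$. It lies in $\Lambda^j\otimes S_\pm$ and is killed by $Y$. By Lemma 1 and Proposition 2, each of its nonzero submodules contains $v_j^\pm$. Hence $M_j^\pm$ is irreducible of highest weight $\mu_j^\pm$.

The only vectors in $M_j^\pm$ killed by $\mathfrak n$ are the multiples of the generator $v_j^\pm$. So these modules have only scalar endomorphisms. They are pairwise non-isomorphic because their highest weights are distinct.

**The $\mathfrak{osp}(1|2)$-modules.** Fix $j$, put $n=l-j$, and let $m\in M_j^\pm$. Then
$$YX^km=c_kX^{k-1}m\quad(k\ge1),\qquad\text{where } c_{2r}=r,\quad c_{2r+1}=r-n.\tag{6}$$
This follows from (2) by induction, since $c_0=0$ and $c_k+c_{k+1}=k-n$.

The numbers $c_1,\dots,c_{2n}$ are nonzero, so $X^k$ is injective on $M_j^\pm$ for $k\le2n$. Since $c_{2n+1}=0$, the submodule $X^{2n+1}M_j^\pm$ is killed by $Y$. It has form degree $l+n+1>l$, so it is zero by Lemma 1 and Proposition 2.

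Let $G^j$ be the span of the vectors $g_k=X^kv_j^+$, $0\le k\le2n$. Then $g_k$ has parity $j+k$, and
$$Xg_k=g_{k+1},\qquad Yg_k=c_kg_{k-1},\qquad g_{-1}=g_{2n+1}=0.\tag{7}$$
This $\mathfrak{osp}(1|2)$-module is irreducible, because any nonzero submodule meets $\ker Y=\mathbb Cg_0$ and $g_0$ generates. Up to rescaling the basis, it is the module $\mathbb G^j$ of [K1], whose structure constants are $A(l,j+k,j)=c_k/4$.

In each form degree, the modules $X^kM_j^\pm$ that occur are irreducible and pairwise non-isomorphic. So the sum
$$U=\bigoplus_{j,\pm}\ \bigoplus_{k=0}^{2(l-j)}X^kM_j^\pm\tag{8}$$
is direct. By (6), the map $m\otimes g_k\mapsto X^km$ is an isomorphism of $\mathfrak g\times\mathfrak{osp}(1|2)$-modules from $\bigoplus_{j,\pm}M_j^\pm\otimes G^j$ onto $U$.

**The equality $U=W$.** Define a symmetric bilinear form on $W$ by declaring the standard monomials $x^\alpha\xi_I\eta_J$ orthogonal, with
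$$\langle x^\alpha\xi_I\eta_J,\ x^\alpha\xi_I\eta_J\rangle=(-1)^{|J|}\,\alpha_1!\cdots\alpha_l!\,.$$
The adjoints of $x_a,\xi_a,\eta_a$ are $\partial_a,\bar\xi_a,-\bar\eta_a$. Consequently
$$X^*=Y,\qquad A_{ab}^*=A_{ba},\qquad B_{ab}^*=-C_{ab},$$
and so $U^\perp$ is stable under $\mathfrak g$ and $Y$.

The vectors (4) lie in $U$ and are mutually orthogonal. Each has square $\pm1$, except $v_l^-$, whose square is $(-1)^{l-1}(9-6)\ne0$. By Proposition 2, $U^\perp$ therefore contains no nonzero primitive vector. By Lemma 1, $U^\perp=0$.

Finally, $W$ is the orthogonal direct sum of its finite-dimensional weight spaces, and $U$ is the sum of its intersections with them. If one of these intersections were proper, that weight space would contain a nonzero vector of $U^\perp$. Hence $U=W$. ∎

Reading off one form degree in (8) gives
$$\Lambda^d\otimes S_\pm\cong\bigoplus_{j=0}^{\min(d,\,2l-d)}M_j^{\pm(-1)^{d-j}} .$$
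This is Theorem 9 of [K1], the starting point of the proof given there.

### Proof of (c)

The algebra $\mathcal C$ generated by $X,Y,R_+,R_-$ lies in $\operatorname{End}_{\mathfrak g}(W)$ and contains $1=R_++R_-$.

The $M_j^\pm$ are irreducible, pairwise non-isomorphic, and have only scalar endomorphisms. By (8), $\operatorname{End}_{\mathfrak g}(W)$ is therefore spanned by matrix units. The unit indexed by $j$, a sign, and $0\le r,s\le2(l-j)$ sends $X^sm$ to $X^rm$ for $m\in M_j^\pm$, and kills the other summands of (8).

The operator $XY$ acts on the summand $X^kM_j^\pm$ by the scalar $c_k$, which vanishes only for $k=0$. So the projection $P$ onto the summands with $k=0$ is a polynomial in $XY$. By (2), the projection $\Pi_j$ onto $W^j$ is a polynomial in $XY+YX$. By (6), the matrix unit above equals
$$\frac1{c_1\cdots c_s}\;X^r\,R_\pm\,\Pi_j\,P\,Y^s ,$$
where the constants are those for $n=l-j$. This operator lies in $\mathcal C$. ∎

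## 5. Passage to the group

We recall the standard properties that define the setting of (d); see [Sch, KS]. Let $\mathcal R$ be the category of admissible $\tilde G$-representations of finite length on complete locally convex Hausdorff spaces, with continuous intertwining maps. It is closed under tensoring with finite-dimensional representations. For $\mathbf U\in\mathcal R$, the $K$-finite vectors form a dense subspace $\mathbf U_K$, which is a Harish-Chandra module.

The minimal globalization $M_{\min}\in\mathcal R$ of a Harish-Chandra module $M$ has $K$-finite part $M$. It is characterized by the property that restriction is a bijection
$$\operatorname{Hom}_{\tilde G}(M_{\min},\mathbf U)\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_{\mathfrak g,K}(M,\mathbf U_K)\qquad(\mathbf U\in\mathcal R).\tag{9}$$

**Proof of (d).** The group $K$ is connected. So $\mathfrak g$-submodules and $\mathfrak g$-maps of Harish-Chandra modules automatically respect $K$.

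For a finite-dimensional representation $L$ of $\tilde G$, (9) gives natural bijections
$$\operatorname{Hom}_{\tilde G}(L\otimes\mathbf S,\mathbf U)=\operatorname{Hom}_{\tilde G}(\mathbf S,L^*\otimes\mathbf U)=\operatorname{Hom}_{\mathfrak g}(S,L^*\otimes\mathbf U_K)=\operatorname{Hom}_{\mathfrak g}(L\otimes S,\mathbf U_K).$$
Thus $L\otimes\mathbf S=(L\otimes S)_{\min}$. Taking $L=V_{\mathbb C}$ shows that Clifford multiplication extends uniquely to a continuous equivariant multiplication on $\mathbf S$. Taking $L=\Lambda$ shows that $\mathbf W=W_{\min}$.

By (9), restriction is now an algebra isomorphism
$$\operatorname{End}_{\tilde G}(\mathbf W)\ \xrightarrow{\ \sim\ }\ \operatorname{End}_{\mathfrak g}(W).$$
It matches the operators $F^\pm,R_\pm$ on the two spaces, so (a) and (c) hold for $\mathbf W$.

Applying the additive functor $M\mapsto M_{\min}$ to (b) gives a topological isomorphism
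$$\mathbf W\cong\bigoplus_{j=0}^l\big((M_j^+)_{\min}\oplus(M_j^-)_{\min}\big)\otimes G^j .$$
It intertwines $\tilde G$. It also intertwines $\mathfrak{osp}(1|2)$, since it does so on the dense subspace $W$.

A nonzero closed invariant subspace of $(M_j^\pm)_{\min}$ meets $M_j^\pm$ in a nonzero $\mathfrak g$-submodule. It therefore contains the dense subspace $M_j^\pm$ and is the whole space. So these representations are irreducible. They are pairwise inequivalent because their Harish-Chandra modules are. ∎

## References

[BHL] D. J. Britten, J. Hooper, F. W. Lemire, *Simple $C_n$ modules with multiplicities 1 and applications*, Canad. J. Phys. 72 (1994), 326–335.

[C] K. Coulembier, *On a class of tensor product representations for the orthosymplectic superalgebra*, arXiv:1205.0119.

[CD] K. Coulembier, H. De Bie, *Conformal symmetries of the super Dirac operator*, arXiv:1303.2195.

[F] G. B. Folland, *Harmonic Analysis in Phase Space*, Ann. of Math. Studies 122, Princeton University Press, 1989.

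[KS] M. Kashiwara, W. Schmid, *Quasi-equivariant $\mathcal D$-modules, equivariant derived category, and representations of reductive Lie groups*, in: Lie Theory and Geometry, Progr. Math. 123, Birkhäuser, 1994, 457–488.

[K1] S. Krýsl, *Howe type duality for metaplectic group acting on symplectic spinor valued forms*, arXiv:0805.2904.

[K2] S. Krýsl, *Howe duality for the metaplectic group acting on symplectic spinor valued forms*, J. Lie Theory 22 (2012), 1049–1063; arXiv:1202.2541.

[LM] R. Lávička, A. Merino, *Howe duality for the dual pair $(\mathrm{SpO}(2n|1),\mathfrak{osp}(2|2))$*, arXiv:2506.04075.

[MS] A. Merino, H. Salmasian, *Classification and double commutant property for dual pairs in an orthosymplectic Lie supergroup*, arXiv:2208.09746.

[PRV] K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, *Representations of complex semi-simple Lie groups and Lie algebras*, Ann. of Math. 85 (1967), 383–429.

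[Sch] W. Schmid, *Boundary value problems for group invariant differential equations*, Astérisque, hors série (1985), 311–321.

[Se] A. Sergeev, *An analog of the classical invariant theory for Lie superalgebras I, II*, Michigan Math. J. 49 (2001), 113–146, 147–168.

[Sh] N. N. Shapovalov, *On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra*, Funct. Anal. Appl. 6 (1972), 307–312.
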